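\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\title{The exact rate of convergence of Yule's ``nonsense correlation'' for arbitrary random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
This paper determines how fast the empirical correlation of two independent copies of a random walk converges in law to that of two independent Wiener processes. For every centered step distribution with finite variance, we prove matching upper and lower bounds in the Wasserstein and Kolmogorov distances. They also hold in total variation if the steps have an absolutely continuous component. For Gaussian steps the rate is $n^{-2}$, and we identify the limiting constants. This improves the bound $O(n^{-1})$ of Ernst, Huang and Viens, which had been presumed sharp. In general, the distance is $O(n^{-1})$ if and only if the steps have a fourth moment. It is $O(n^{-2})$ if and only if they have a sixth moment and their first four moments are Gaussian, and it is never $o(n^{-2})$.
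\end{abstract}

\section{Introduction.}

Our aim is to find the exact order of the error made when Yule's ``nonsense correlation'' for two random walks is replaced by its continuous-time limit. We first recall the problem and what is known about it, then state the answer, and then outline the proofs.

Let $X$ have mean $0$ and variance $1$, and let $X_1,Y_1,X_2,Y_2,\dots$ be independent copies of $X$. Put $\mathcal S_i=X_1+\dots+X_i$ and $\mathcal T_i=Y_1+\dots+Y_i$, and let $\bar{\mathcal S},\bar{\mathcal T}$ be their averages over $1\le i\le n$. The empirical correlation is
\[
\theta_n:=\frac{\sum_{i=1}^n(\mathcal S_i-\bar{\mathcal S})(\mathcal T_i-\bar{\mathcal T})}
{\sqrt{\sum_{i=1}^n(\mathcal S_i-\bar{\mathcal S})^2}\sqrt{\sum_{i=1}^n(\mathcal T_i-\bar{\mathcal T})^2}},
\]
with $\theta_n:=0$ if the denominator vanishes. Yule \cite{Yule} observed that $\theta_n$ is widely dispersed. Phillips \cite{Phillips} showed that it converges in law to the empirical correlation $\theta$ of two independent Wiener processes on $[0,1]$. The variance of $\theta$ was computed in \cite{ESW}, and higher moments in \cite{ERZ}.

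Write $d_W$, $d_K$ and $d_{TV}$ for the Wasserstein, Kolmogorov and total variation distances. The closest earlier work is that of Ernst, Huang and Viens \cite{EHV}. For Gaussian steps, they computed the joint moment generating function (mgf) of the three sums in $\theta_n$, and they proved by a coupling that $d_W(\theta_n,\theta)=O(n^{-1})$. They presumed this rate to be sharp, conjectured the same rate for $d_{TV}$, and raised the question of other step distributions \cite[Sections 5.1 and 6]{EHV}. Ernst, Viens and Yan \cite{EVY} later proved that $n(\theta_n-\theta)$ has a nondegenerate limit when the walks are sampled from the Wiener processes, so this coupling cannot give a better rate.

We call $X$ \emph{matched} if $EX^4=3$ and $EX^3=0$, and we define
\begin{equation}\label{eq:rho}
\rho_n:=\begin{cases}E\min(X^4/n,\;X^6/n^2)&\text{if $X$ is matched},\\[1mm]
E\min(n,\;X^4/n)&\text{otherwise}.\end{cases}
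\end{equation}
Our main result (Theorem \ref{thm:main}) is that, with no further assumption on $X$,
\[
d_W(\theta_n,\theta)\asymp d_K(\theta_n,\theta)\asymp\rho_n\qquad(n\to\infty).
\]
If the law of $X$ has an absolutely continuous component, then $d_{TV}(\theta_n,\theta)\asymp\rho_n$ as well. Some such condition is needed, since $d_{TV}(\theta_n,\theta)=1$ for discrete steps. Table \ref{tab} gives examples. In particular, the Gaussian rate $n^{-1}$ is not sharp, and the total variation conjecture of \cite{EHV} is true as an upper bound but not as an exact order. For Gaussian steps we also obtain the first correction to the law of $\theta$, with remainder $O(n^{-4})$ in total variation.

\begin{table}[ht]
\centering
\begin{tabular}{ll}
\hline
Step distribution&Exact rate\\
\hline
Gaussian&$n^{-2}$\\
$0,\pm\sqrt3$ with probabilities $2/3,1/6,1/6$&$n^{-2}$\\
$\pm1$, or any unmatched law with $EX^4<\infty$&$n^{-1}$\\
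$\PP(|X|>x)\asymp x^{-4}$&$n^{-1}\log n$\\
$\PP(|X|>x)\asymp x^{-p}$, $2<p<4$&$n^{1-p/2}$\\
\hline
\end{tabular}
\caption{The order of $d_W(\theta_n,\theta)$ and $d_K(\theta_n,\theta)$.}\label{tab}
\end{table}

Two other lines of work have shaped our approach. Two-sided bounds in terms of truncated moments follow the ``leading term'' method of Hall \cite{Hall}, which Hall and Wang \cite{HW} applied to Student's statistic. Sharp Kolmogorov bounds for a single quadratic form, without smoothness assumptions, were obtained by Bentkus and G\"otze \cite{BG}, G\"otze and Tikhomirov \cite{GT}, and G\"otze and Zaitsev \cite{GZ}. From that literature we borrow the idea, going back to Weyl, of differencing a quadratic phase to make it bilinear.

The Gaussian case follows by expanding the mgf of \cite{EHV} and inverting it. For general steps we use Lindeberg's replacement method to second order. Odd moments drop out of the first-order term by symmetry, and the truncated variance drops out by scale invariance. To handle indicator functions, we show that the characteristic function of the empirical covariance matrix decays like $e^{-c\sqrt{|T|}}$ up to frequencies $|T|$ of order $n^2$, even for lattice steps. This is done by exchanging stretches of steps within disjoint blocks of time.

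For the lower bounds, we must rule out cancellation between steps of different sizes, and between these and the discretization error. We do so with a test function that emphasizes correlations close to $-1$, where the sign of each contribution can be computed.

Section \ref{sec:not} fixes notation, and Section \ref{sec:gauss} treats Gaussian steps. Section \ref{sec:upper} proves the upper bounds. Section \ref{sec:lower} proves the lower bounds and the main theorem. Section \ref{sec:future} lists open questions, and the Appendix contains the asymptotic calculation behind the test function.

\section{Notation.}\label{sec:not}

Throughout, $n$ is sufficiently large. The letters $c,C$ denote positive constants which may change from line to line and may depend on the law of $X$, but not on $n$. We identify the real symmetric $2\times2$ matrices with $\R^3$, with inner product $\tr(TM)$ and norm $|T|$. The two eigenvalues of a matrix $S$ are denoted by $s_\pm$.

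In $L^2[0,1]$, let $J_t:=\one_{(t,1]}-(1-t)$ be the centered unit jump at $t$. Then
\[
\langle J_s,J_t\rangle=\min(s,t)-st,\qquad m(t):=\|J_t\|^2=t(1-t).
\]
For $\xi=(\xi_1,\dots,\xi_{n-1})\in(\R^2)^{n-1}$, define a pair of functions and its Gram matrix by
\[
(U,V):=\sum_{j=1}^{n-1}\xi_jJ_{j/n},\qquad
G=G(\xi):=\begin{pmatrix}\|U\|^2&\langle U,V\rangle\\ \langle U,V\rangle&\|V\|^2\end{pmatrix}.
\]
Let $\vartheta(G):=G_{12}/\sqrt{G_{11}G_{22}}$, with $0/0:=0$. When $\xi_j=n^{-1/2}(X_{j+1},Y_{j+1})$ we write $G_n$ for $G$. In that case $U=n^{-1/2}(\mathcal S_i-\bar{\mathcal S})$ on $(\frac{i-1}n,\frac in]$, and similarly for $V$, so that $\theta_n=\vartheta(G_n)$.

Likewise $\theta=\vartheta(G_\infty)$, where $G_\infty$ is the Gram matrix of $U_\infty:=\int_0^1J_t\,dW_1(t)$ and $V_\infty:=\int_0^1J_t\,dW_2(t)$, and $W_1,W_2$ are independent Wiener processes. Put
\[
\mu_j:=\pi^2j^2,\qquad e_j(t):=\sqrt2\sin(j\pi t),\qquad \tilde e_j(t):=-\sqrt2\cos(j\pi t)\qquad(j\ge1).
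\]
The $\tilde e_j$ form an orthonormal basis of the functions with mean zero, and $\langle J_t,\tilde e_j\rangle=e_j(t)/\sqrt{\mu_j}$. Hence the coordinates of $U_\infty$ and $V_\infty$ in this basis are independent $\mathcal N(0,1/\mu_j)$ variables, and $\sum_je_j(t)^2/\mu_j=m(t)$.

Finally, \eqref{eq:rho} shows that $\rho_n\to0$ and $\rho_n\ge n\PP(|X|>\sqrt n)$. Also $\rho_n\ge cn^{-2}$ always, and $\rho_n\ge cn^{-1}$ if $X$ is not matched.

\section{Expanding the joint moment generating function.}\label{sec:gauss}

In this section $X$ is Gaussian. The matrix $\{\min(j,k)-jk/n\}_{j,k=1}^{n-1}$ is the inverse of the tridiagonal matrix with rows $(-1,2,-1)$, whose eigenvalues are $4\sin^2(j\pi/2n)$. Put $\mu_{j,n}:=4n^2\sin^2(j\pi/2n)$. Diagonalizing as in \cite[Section 3]{EHV} gives
\[
\phi_n(S):=Ee^{-\tr(SG_n)/2}=g_n(s_+)g_n(s_-),\qquad
\phi(S):=Ee^{-\tr(SG_\infty)/2}=g(s_+)g(s_-),
\]
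where, with $s=z^2$ and $2\sinh(\omega/2)=z/n$,
\begin{equation}\label{eq:g}
g_n(s)^{-2}=\prod_{j<n}\Big(1+\frac s{\mu_{j,n}}\Big)=\frac{\sinh n\omega}{n\sinh\omega},\qquad
g(s)^{-2}=\prod_{j\ge1}\Big(1+\frac s{\mu_j}\Big)=\frac{\sinh z}z ,
\end{equation}
and $g_n(0)=g(0)=1$. The closed form for $g_n$ is a restatement of \cite[Lemma 1]{EHV}. Define the meromorphic function
\[
\psi(z^2):=\frac{z^3\coth z+3z^2}{48}.
\]

\begin{theorem}\label{thm:gauss}
For Gaussian steps, $G_n$ and $G_\infty$ have continuous densities $p_n$ and $p$. There is a smooth function $q$, vanishing off the positive definite cone, such that
\begin{equation}\label{eq:dens}
|p_n(M)-p(M)-n^{-2}q(M)|\le Cn^{-4}e^{-\tr M/2}.
\end{equation}
On the cone, $p(M)+|q(M)|\le C_N\lambda_{\min}(M)^Ne^{-\tr M/2}$ for every $N\ge0$. For real $S>-I$,
\begin{equation}\label{eq:qhat}
\int e^{-\tr(SM)/2}q(M)\,dM=\phi(S)\{\psi(s_+)+\psi(s_-)\}.
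\end{equation}
\end{theorem}

\begin{proof}
We work in the half-plane $\operatorname{Re}s\ge-1$, where $|z\coth z|\le C(1+|z|)$. Since $4j^2\le\mu_{j,n}\le\mu_j$, the $j$-th factor of each product in \eqref{eq:g} has modulus at least $\max\{1-1/(4j^2),\,c_j(1+|s|)\}$. Therefore
\begin{equation}\label{eq:gdecay}
|g_n(s)|+|g(s)|\le C_N(1+|s|)^{-N}\qquad(n>2N).
\end{equation}
For $|s|\le\sqrt n$ we have $n\omega=z-z^3/(24n^2)+O(|z|^5n^{-4})$ and $n\sinh\omega=z\sqrt{1+z^2/(4n^2)}$. Thus
\[
g(s)^2/g_n(s)^2=1-2n^{-2}\psi(s)+O\big(n^{-4}(1+|s|)^3\big).
\]
Take square roots, fixing the branch by continuity from $s=0$, and use \eqref{eq:gdecay} when $|s|>\sqrt n$. For each $N$ and all large $n$, we obtain
\[
|g_n(s)-g(s)-n^{-2}g(s)\psi(s)|\le C_Nn^{-4}(1+|s|)^{-N}.
\]

As a function of real $T$, $\phi_n(-I+2iT)$ is the Fourier transform of the law of $G_n$ weighted by $e^{\tr M/2}$. Fourier inversion gives \eqref{eq:dens}, where $e^{\tr M/2}p$ and $e^{\tr M/2}q$ have rapidly decreasing transforms, and hence bounded derivatives of all orders. Since $q=\lim n^2(p_n-p)$, both functions vanish off the cone. Taylor's formula at the nearest boundary point gives the bound on $p+|q|$. Finally, both sides of \eqref{eq:qhat} equal $\lim n^2(\phi_n(S)-\phi(S))$.
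\end{proof}

Let $\nu$ be the image of the signed measure $q(M)\,dM$ under $\vartheta$.

\begin{corollary}\label{cor:gauss}
For Gaussian steps, $\PP(\theta_n\in B)=\PP(\theta\in B)+n^{-2}\nu(B)+O(n^{-4})$ uniformly over Borel sets $B$. Consequently $n^2d_W(\theta_n,\theta)$, $n^2d_K(\theta_n,\theta)$ and $n^2d_{TV}(\theta_n,\theta)$ converge, respectively, to
\[
\int_{-1}^1|\nu([-1,x])|\,dx,\qquad\sup_x|\nu([-1,x])|,\qquad\sup_B|\nu(B)|.
\]
\end{corollary}

Proposition \ref{prop:test} below implies that $\nu\ne0$, so these limits are positive. As a numerical illustration, the values in \cite[Table 1]{EHV} give $n^2(E\theta_n^2-E\theta^2)\approx2.46$, $2.45$ and $2.44$ for $n=10$, $20$ and $100$.

\section{Upper bounds for general random walks.}\label{sec:upper}

\subsection{Replacing the steps by Gaussian steps.}

Put $\zeta:=X/\sqrt n$, $\alpha_l:=E[\zeta^l;|\zeta|\le1]$ and $\sigma^2:=n\alpha_2$, so that $\sigma\to1$. Let $P$ be the law of $\zeta$, and $\bar P$ the law of $\zeta\one_{\{|\zeta|\le1\}}$. Let $Q$ be the law obtained by truncating $\mathcal N(0,\sigma^2/n)$ in the same way. This last truncation has an exponentially small effect on probabilities and moments. We write $E_P$, $E_{\bar P}$, $E_Q$ when the scalar coordinates of $\xi$ are independent with the indicated law.

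List these $2(n-1)$ coordinates in order of time. A \emph{hybrid} is a random $\xi$ with independent coordinates, in which an initial segment has law $P$ and the rest have law $Q$, except that at most two coordinates are frozen at deterministic real values. A \emph{bounded hybrid} is defined in the same way, with $\bar P$ in place of $P$ and with frozen values in $[-1,1]$. We shall use two facts.

\begin{itemize}
\item[(H1)] A hybrid of either kind has a \emph{run} of at least $n/5$ consecutive times at which all coordinates are identically distributed. After multiplication by $\sqrt n$, these coordinates have variance tending to $1$ and uniformly integrable squares. So Lindeberg's central limit theorem applies to their centered sums over $\ell$ times, uniformly as $n\ge\ell\to\infty$.
\item[(H2)] In a bounded hybrid, every unfrozen coordinate has mean and second moment at most $1/n$ in modulus. Hence linear forms in $\xi$ with coefficients in $[-1,1]$ have uniformly bounded exponential moments. By Jensen's inequality, each moment of $|G|$ is uniformly bounded.
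\end{itemize}

The next lemma covers both settings. Let $(P_*,\mathcal I)$ be $(P,\R)$ or $(\bar P,[-1,1])$, and put
\[
\Delta h:=\int h\,d(P_*-Q),\qquad\|h\|_6:=\max_{l\le6}\sup_{\mathcal I}|h^{(l)}|,\qquad
\eps_n:=\rho_n+n(|\alpha_1|+|\alpha_3|+|\alpha_5|).
\]
A function $F(\xi)$, depending on $n$, is \emph{regular} if $EF(\xi)$ and its partial derivatives of order at most $12$ in the frozen values are bounded uniformly over $n$ and over the hybrids of the relevant kind. Let $F_i(a)$ be $E_QF$ with the $i$-th scalar coordinate frozen at $a$, and set
\[
\bar F(a):=\frac1n\sum_i\{F_i(a)-F_i(0)\}.
\]
Since $Q$ is symmetric, $\bar F$ is even if $F$ is even, and odd if $F$ is odd.

\begin{lemma}\label{lem:lind}
\begin{enumerate}
\item[(a)] $n|\Delta h|\le C\eps_n\|h\|_6$. If $h$ is even, then $n|\Delta h|\le C\rho_n\|h\|_6$.
\item[(b)] $\eps_n^2=O(\rho_n)$. Moreover $\eps_n^2=o(\rho_n)$, unless $EX^4<\infty$ and $EX^3\neq0$.
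\item[(c)] If $F$ is regular, then $E_{P_*}F-E_QF=n\Delta\bar F+O(\eps_n^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $n\PP(|\zeta|>1)\le\rho_n$, we may take $P_*=\bar P$. Expand $h$ at $0$. The terms of odd order give the multiples of $\alpha_1,\alpha_3,\alpha_5$ allowed for in $\eps_n$, and they vanish if $h$ is even. The terms of order $0$ and $2$ cancel, up to an exponentially small error. If $X$ is not matched, the remainder of order four is $O(\alpha_4+n^{-2})=O(\rho_n/n)$. If $X$ is matched, then
\begin{equation}\label{eq:matched}
0\le3n^{-2}-\alpha_4=E[\zeta^4;|\zeta|>1]\le\rho_n/n,\qquad0\le1-\sigma^2\le\rho_n .
\end{equation}
So the term of order four is $O(\rho_n/n)$, as is the remainder $O(\alpha_6+n^{-3})$ of order six.

(b) If $EX^4<\infty$, dominated convergence gives $\eps_n=\rho_n+|EX^3|n^{-1/2}+o(n^{-1})$, which suffices. If $EX^4=\infty$, then $n\rho_n\to\infty$. For any $L>0$, the identity $E\zeta=0$ and the Cauchy--Schwarz inequality give
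\[
\eps_n-\rho_n\le2nE[|\zeta|\min(1,\zeta^2)]\le2L^3n^{-1/2}+2\big(\rho_nE[X^2;|X|>L]\big)^{1/2}.
\]
Divide by $\sqrt{\rho_n}$, let $n\to\infty$, and then let $L\to\infty$.

(c) Let $P_i$ and $Q_i$ integrate the $i$-th coordinate against $P_*$ and $Q$, and put $\Delta_i:=P_i-Q_i$. Telescoping twice,
\[
\prod_iP_i=\prod_iQ_i+\sum_i\Delta_i\prod_{l\ne i}Q_l+\sum_{i<j}\Delta_i\Delta_j\prod_{l<i}P_l\prod_{l>i,\,l\ne j}Q_l .
\]
Applied to $F$, the single sum is $n\Delta\bar F$. By regularity and two applications of (a), each term of the double sum is $O(\eps_n^2/n^2)$.
\end{proof}

\subsection{Decay of the characteristic function.}

\begin{lemma}\label{lem:decay}
There is $c_0>0$ with the following properties.
\begin{enumerate}
\item[(a)] Let $\xi$ be a bounded hybrid, and let $\Pi$ be a product of at most $12$ linear forms in $\xi$ with coefficients in $[-1,1]$. Then
\[
\big|E[\Pi e^{i\tr(TG)}]\big|\le Ce^{-c\sqrt{|T|}}\qquad(|T|\le c_0n^2).
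\]
\item[(b)] If the law of $X$ has a nonzero absolutely continuous component, then $|E_{\bar P}e^{i\tr(TG)}|\le C|T|^Ce^{-cn}$ for $|T|\ge c_0n^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $|T|\ge1$. Let $Z_j:=\xi_1+\dots+\xi_j$ for $0\le j<n$, and let $\bar Z$ be the average of these vectors. Then
\[
\tr(TG)=\frac1n\sum_jZ_j^\top TZ_j-\bar Z^\top T\bar Z .
\]
We first bound $Ee^{i\Phi}$, where $\Phi:=n^{-1}\sum_jZ_j^\top TZ_j+L(\xi)$ and $L$ is an arbitrary real linear form.

Within the run, choose $\lfloor n/(20\ell)\rfloor$ disjoint blocks of $4\ell$ consecutive times. Split each block into quarters, and let $\Sigma_1,\dots,\Sigma_4\in\R^2$ be the sums of the $\xi_j$ over them. Consider two operations on a block: exchanging the first and fourth quarters, and exchanging the second and third. Both preserve the order within each quarter. They commute, preserve the law of $\xi$, and change $Z_j$ only for $j$ in the block. Thus the changes they make to $\Phi$ in different blocks add up. The average of $e^{i\Phi}$ over all combinations of exchanges therefore factorizes over the blocks.

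The second exchange alters $Z_j$ only in the two middle quarters, by amounts whose sum over $j$ is $\ell(\Sigma_3-\Sigma_2)$. In those quarters, the first exchange adds the constant $\Sigma_4-\Sigma_1$ to $Z_j$. So the mixed second difference of $\Phi$ under the two exchanges is
\[
D:=\frac{2\ell}n(\Sigma_4-\Sigma_1)^\top T(\Sigma_3-\Sigma_2).
\]
For some real $x$, the modulus of the factor belonging to the block is at most
\[
\frac12\Big(\Big|\cos\frac x2\Big|+\Big|\cos\frac{x+D}2\Big|\Big)\le\Big(\frac{1+|\cos(D/2)|}2\Big)^{1/2}.
\]
The right-hand side is an increasing concave function of $\cos D$, and the variables $D$ of different blocks are independent and identically distributed. By Jensen's inequality,
\begin{equation}\label{eq:blocks}
E\cos D\le1-c\quad\Longrightarrow\quad\sup_L|Ee^{i\Phi}|\le Ce^{-c'n/\ell}.
\end{equation}

For (a), take $\ell:=\lceil n/\sqrt{|T|}\rceil$, so that $1\le\ell^2|T|/n^2\le4$. By (H1), any sequence of such choices with $\ell\to\infty$ has a subsequence along which $D$ converges in law to $N^\top T_0N'$. Here $T_0\neq0$, and $N,N'$ are independent standard Gaussian vectors. This limit has no atoms. Hence $E\cos D\le1-c$ once $\ell$ exceeds a constant, which is the case for $|T|\le c_0n^2$ if $c_0$ is small.

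For (b), take $\ell=1$. Then $E\cos D=E|\lambda(2T\eta/n^2)|^2$, where $\lambda$ is the characteristic function of $\sqrt n\xi_1$ and $\eta:=\sqrt n(\xi_3-\xi_2)$. With probability at least $c$ we have $|T\eta|\ge c|T|$. By the Riemann--Lebesgue lemma, $|\lambda|$ is bounded away from $1$ outside any neighborhood of $0$, uniformly in large $n$. So again $E\cos D\le1-c$.

It remains to restore $\Pi$ and $\bar Z$. Let $y\in\R^d$, $d\le14$, consist of $\bar Z$ and the factors of $\Pi$. Let $\chi$ be a smooth compactly supported cutoff equal to $1$ on the unit ball, and let $b\ge1$. The function $\chi(y/b)\Pi e^{-i\bar Z^\top T\bar Z}$ of $y$ has a Fourier transform with $L^1$ norm at most $C(b|T|)^C$, as one sees by differentiating it $d+1$ times. It is thus a mixture of functions $e^{iL(\xi)}$ with at most this total mass. By (H2), inserting the cutoff costs at most $C/b$. Hence \eqref{eq:blocks} gives
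\[
\big|E[\Pi e^{i\tr(TG)}]\big|\le C(b|T|)^Ce^{-c'n/\ell}+C/b .
\]
Both statements follow on taking $b=e^{c''n/\ell}$ with $c''$ small.
\end{proof}

\begin{proposition}\label{prop:band}
Let $h$ be a continuous function on $\R^3$ with $|h|\le1$, whose Fourier transform is supported in $\{|T|\le c_0n^2/8\}$. Then $|E_{\bar P}h(G)-Eh(\sigma^2G_\infty)|\le C\rho_n$, with $C$ independent of $h$.
\end{proposition}

\begin{proof}
We claim that $F:=h(G)$ is regular for bounded hybrids. By the chain rule, it suffices to bound $E[\Pi\,\partial^\beta h(G)]$ for $|\beta|\le12$ and $\Pi$ as in Lemma \ref{lem:decay}.

By (H2), the function $A(T):=E[\Pi e^{i\tr(TG)}]$ has uniformly bounded derivatives of each order. The interpolation inequality $\|A\|_{C^2}^2\le C\|A\|_{C^0}\|A\|_{C^4}$ on unit balls shows that its derivatives of order at most two are $O(e^{-c\sqrt{|T|}})$ for $|T|\le c_0n^2/2$. Let $\chi$ be smooth, equal to $1$ for $|T|\le c_0/4$ and to $0$ for $|T|\ge c_0/2$. The assumption on $h$ gives $E[\Pi\,\partial^\beta h(G)]=\int hw$, where $w$ is the inverse Fourier transform of $(iT)^\beta\chi(T/n^2)A(T)$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
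\[
\|w\|_{L^1}\le C\|(1+|M|^2)w\|_{L^2}\le C .
\]
This proves the claim.

As $F$ is even, Lemma \ref{lem:lind} gives $E_{\bar P}F-E_QF=O(\rho_n)$. Theorem \ref{thm:gauss} gives $E_QF-Eh(\sigma^2G_\infty)=O(n^{-2})$.
\end{proof}

\subsection{Upper bounds for the three distances.}

\begin{theorem}\label{thm:upper}
We have $d_W(\theta_n,\theta)\le2d_K(\theta_n,\theta)\le C\rho_n$. If the law of $X$ has a nonzero absolutely continuous component, then also $d_{TV}(\theta_n,\theta)\le C\rho_n$.
\end{theorem}

\begin{proof}
The first inequality holds because both variables lie in $[-1,1]$. Let $\pi_n$ be the law of $G$ under $\bar P$, and $\pi_\infty$ the law of $\sigma^2G_\infty$. The law of $G_n$ is within $2\rho_n$ of $\pi_n$ in total variation, and $\vartheta(\sigma^2G_\infty)=\theta$. So it suffices to compare $\pi_n$ with $\pi_\infty$.

\emph{Kolmogorov distance.} Let $K$ be a Schwartz probability density whose transform is supported in $\{|T|\le c_0/8\}$, and put $K_n:=n^6K(n^2\,\cdot)$. For a convex set $B\subset\R^3$, put $w(M):=(1+n^2\operatorname{dist}(M,\partial B))^{-2}$. Then
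\[
|\one_B-\one_B*K_n|\le Cw,\qquad cw\le w*K_n\le Cw .
\]
Applying Proposition \ref{prop:band} to $\one_B*K_n$ and to $w*K_n$ gives
\[
|\pi_n(B)-\pi_\infty(B)|\le C\rho_n+C\int w\,d\pi_\infty .
\]
The $r$-neighborhood of $\partial B$ meets each unit ball in volume at most $Cr$, and $p$ decays exponentially. So the last integral is $O(n^{-2})$, uniformly in $B$. Now the set $B_0:=\{M_{11}>0,M_{22}>0\}$ is convex. So are $B_0\cap\{\vartheta\le x\}$ for $x\ge0$ and $B_0\cap\{\vartheta>x\}$ for $x<0$, by concavity of the geometric mean. Hence $d_K(\theta_n,\theta)\le C\rho_n$.

\emph{Total variation.} Under $\bar P$, we can generate each coordinate of $\sqrt n\xi$ by drawing it, with a fixed positive probability, from a fixed bounded density with compact support. Call such a coordinate good. Outside an event of probability $Ce^{-cn}$, there are $22$ consecutive times at which all coordinates are good. Let $\pi_n'$ be the part of $\pi_n$ that remains when this exceptional event is removed.

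Condition on which coordinates are good, and on all values outside the first such stretch $j_0+1,\dots,j_0+22$. Let $x,y\in\R^{22}$ be the values of $\sqrt n\xi$ at the odd and even places of the stretch. Then $\tr(TG)$ is the sum of a function of $x$, a function of $y$, and $2n^{-2}x^\top(N\otimes T)y$, where
\[
N_{jk}=\min(2j-1,2k)+j_0-(j_0+2j-1)(j_0+2k)/n\qquad(1\le j,k\le11).
\]
The fixed matrix $\{\min(2j-1,2k)\}$ has rank at least $10$, because the differences of its consecutive rows form a triangular array. Since $N$ differs from it by a matrix of rank at most two, $N\otimes T$ has eight singular values of size at least $c|T|$. Rotate $x$ and $y$ to singular vectors, and apply Plancherel's theorem in these eight directions. This gives $|\widehat{\pi_n'}(T)|\le C(n^2/|T|)^4$.

By Lemma \ref{lem:decay}, we also have $|\widehat{\pi_n'}(T)|\le C|T|^Ce^{-cn}$ for $|T|\ge c_0n^2/16$. Splitting at $|T|=e^{c'n}$ with $c'$ small, we obtain
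\[
\int_{|T|\ge c_0n^2/16}|\widehat{\pi_n'}(T)|\,dT\le Ce^{-cn}.
\]
Now let $K$ instead be a Schwartz function whose transform equals $1$ for $|T|\le c_0/16$ and $0$ for $|T|\ge c_0/8$. Then $\pi_n'-\pi_n'*K_n$ has a density bounded by $Ce^{-cn}$. By (H2), its variation on $\{|M|>n\}$ is $O(n^{-2})$. So its total variation is $O(n^{-2})$. The same holds for $\pi_\infty-\pi_\infty*K_n$, by \eqref{eq:gdecay}. Finally, Proposition \ref{prop:band} shows that $(\pi_n-\pi_\infty)*K_n$ has total variation $O(\rho_n)$.
\end{proof}

\section{The exact rate of convergence.}\label{sec:lower}

\subsection{The effect of a single jump.}

The leading term of the error is governed by what one extra jump does to $\theta$. Let $G_{a,t}$ be the Gram matrix of $(U_\infty+aJ_t,V_\infty)$. For $f\in C^\infty(-1,1)$, define
\[
\Psi_f(a):=\int_0^1Ef(\vartheta(G_{a,t}))\,dt-Ef(\theta),\qquad
\|f\|_{(N)}:=\max_{l\le8}\sup_{|x|<1}(1-x^2)^N|f^{(l)}(x)| .
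\]
We write $\nu(f)$ for $\int f\,d\nu$.

\begin{lemma}\label{lem:smooth}
If $\|f\|_{(N)}<\infty$, then $\nu(f)$ and the derivatives of $\Psi_f$ of orders $0,\dots,8$ are bounded in modulus by $C_N\|f\|_{(N)}$. The function $\Psi_f$ is even, and $\Psi_f(0)=\Psi_f''(0)=0$.
\end{lemma}

\begin{proof}
The bound on $\nu(f)$ follows from Theorem \ref{thm:gauss}, because $1-\vartheta(M)^2\ge\lambda_{\min}(M)/\lambda_{\max}(M)$.

Project $U_\infty$ or $V_\infty$ onto its first $L$ coordinates, which have a bounded density. This shows that its distance from a fixed affine subspace of dimension at most two is below $\eta$ with probability at most $C_L\eta^{L-2}$. Hence this distance has negative moments of all orders, bounded uniformly over the subspace.

Let $\mathcal E(w)$ be the expectation of $f(\vartheta)$ for the pair $(U_\infty+w,V_\infty)$. The $l$-th derivative in $w$ of the integrand has norm at most
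\[
C\|f\|_{(N)}\|U_\infty+w\|^{-l}(1-\vartheta^2)^{-N},\qquad
1-\vartheta^2=\frac{\operatorname{dist}(V_\infty,\R(U_\infty+w))^2}{\|V_\infty\|^2}.
\]
By the preceding paragraph and independence, the supremum of this bound over any line of values of $w$ has expectation at most $C_N\|f\|_{(N)}$. We may therefore differentiate along lines, and the bounds on $\Psi_f$ follow. Changing the sign of both processes shows that $\Psi_f$ is even.

Finally, let $U'$ be an independent copy of $U_\infty$. Since $U_\infty+\tau U'$ has the law of $\sqrt{1+\tau^2}\,U_\infty$, scale invariance gives $E\mathcal E(\tau U')=\mathcal E(0)$. Expanding to order $\tau^2$ yields
\[
0=E\mathcal E''(0)[U',U']=\int_0^1\mathcal E''(0)[J_t,J_t]\,dt=\Psi_f''(0).\qedhere
\]
\end{proof}

We can thus write $\Psi_f(a)=\beta_4(f)a^4+\beta_6(f)a^6+O(a^8)$ as $a\to0$. To find signs, we use the mgf of $G_{a,t}$. Completing the square in each coordinate $\tilde e_j$ gives, for $S>-\pi^2I$,
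\begin{equation}\label{eq:jump}
Ee^{-\tr(SG_{a,t})/2}=\phi(S)e^{-a^2R(S,t)/2},\qquad
R(S,t):=\sum_{j\ge1}e_j(t)^2\big[S(S+\mu_j)^{-1}\big]_{11}.
\end{equation}
The scalar version of $R$ is $r(s,t):=\sum_je_j(t)^2s/(s+\mu_j)$. The Dirichlet Green function of $z^2-d^2/dt^2$, together with $1\le\coth x\le1+1/x$, gives for $z>0$
\begin{equation}\label{eq:r}
r(z^2,t)=\frac z{\coth(zt)+\coth(z(1-t))},\qquad\frac{z^2m(t)}{1+z}\le r(z^2,t)\le\min\Big(\frac z2,\,z^2m(t)\Big).
\end{equation}

Our test functions are suggested by the moment formula of \cite{ERZ}, which also integrates out the two scale variables. For even $k\ge2$, let
\[
f_k(x):=\frac{x^k}{k!}\int_0^\infty\!\!\int_0^\infty(uv)^{k-1}e^{-(u^2+2xuv+v^2)/2}\,du\,dv\qquad(|x|<1).
\]
Then $f_k\ge0$ and $|f_k^{(l)}(x)|\le C_{k,l}(1-x^2)^{-k-l}$. For $y\ge0$, put
\[
\Lambda_k(y):=1+\frac{\Psi_{f_k}(\sqrt{2y/k})}{Ef_k(\theta)},\qquad
\Lambda(y):=e^{-y}\sum_{l\ge0}\frac{y^l}{(l!)^2}=1-\frac{y^2}4+\frac{y^3}9+\cdots .
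\]

\begin{lemma}\label{lem:edge}
As $k\to\infty$ through even integers, the following hold.
\begin{enumerate}
\item[(a)] On each complex disc centered at $0$, $\Lambda_k$ has an analytic extension for large $k$, and $\Lambda_k\to\Lambda$ uniformly.
\item[(b)] There is $y_0\ge4$ such that $0\le\Lambda_k(y)\le1/2$ for all $y\ge y_0$ and all large $k$.
\item[(c)] $\nu(f_k)/Ef_k(\theta)\sim4k^3/3$.
\end{enumerate}
\end{lemma}

The proof is given in the Appendix.

\begin{proposition}\label{prop:test}
There are a smooth function $f$ with compact support in $(-1,1)$ and a constant $c>0$ such that, for all real $a$,
\begin{align}
\Psi_f(a)&\le-c\min(1,a^4),\label{eq:T1}\\
\Psi_f(a)-\beta_4(f)a^4&\ge c\min(a^4,a^6),\label{eq:T2}\\
\nu(f)&>30\beta_6(f)>0.\label{eq:T3}
\end{align}
\end{proposition}

\begin{proof}
For $y>0$ we have $1-y^2/4<\Lambda(y)<1$. To see this, multiply by $e^y$ and compare Taylor coefficients. Lemma \ref{lem:smooth} gives $\Lambda_k(0)=1$ and $\Lambda_k'(0)=0$. So Lemma \ref{lem:edge}(a) and the maximum principle show that, uniformly on $[0,y_0]$,
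\[
\frac{\Lambda_k(y)-1}{y^2}\to\frac{\Lambda(y)-1}{y^2}<0,\qquad
\frac{\Lambda_k(y)-1-\Lambda_k''(0)y^2/2}{y^3}\to\frac{\Lambda(y)-1+y^2/4}{y^3}>0 .
\]
For $y\ge y_0$ and large $k$, Lemma \ref{lem:edge}(b) gives
\[
\Lambda_k(y)-1\le-\tfrac12,\qquad\Lambda_k(y)-1-\Lambda_k''(0)y^2/2\ge y^2/8-1\ge y^2/16 .
\]
Thus $f=f_k/Ef_k(\theta)$ satisfies \eqref{eq:T1} and \eqref{eq:T2} for large $k$. It also satisfies \eqref{eq:T3}, because $30\beta_6(f)\sim\frac{30}9(k/2)^3=5k^3/12$, whereas $\nu(f)\sim4k^3/3$.

Fix such a $k$, and let $N=k+9$. By Lemma \ref{lem:smooth} and Taylor's formula, the three properties persist, with a smaller $c$, under perturbations that are small in $\|\cdot\|_{(N)}$. Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Multiplying $f(x)$ by $\chi((1-x^2)/\eta)$ changes it by $O(\eta)$ in this norm. A small $\eta$ completes the proof.
\end{proof}

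\subsection{A lower bound for the Wasserstein distance.}

Write $\hat U:=U/\|U\|$ and $\hat V:=V/\|V\|$, again with $0/0=0$. In this subsection $P_*=P$. We consider two functionals $\Phi$, each paired with a function $\Theta$:
\begin{itemize}
\item[(i)] $\Phi=f(\langle\hat U,\hat V\rangle)$ with $f\in C^\infty[-1,1]$, and $\Theta=2\Psi_f$;
\item[(ii)] $\Phi=\langle\hat U,\tilde e_1\rangle$, and $\displaystyle\Theta(a)=\int_0^1E\frac{\langle U_\infty+aJ_t,\tilde e_1\rangle}{\|U_\infty+aJ_t\|}\,dt$.
\end{itemize}
With $\chi$ as in the last proof, let $F:=\Phi\,\chi(n\|U\|^2)\chi(n\|V\|^2)$.

\begin{lemma}\label{lem:reg}
In both cases $F$ is regular, $E|F-\Phi|=o(n^{-2})$ uniformly over hybrids, and $\|\bar F-\Theta\|_6\to0$.
\end{lemma}

\begin{proof}
In the run of a hybrid, choose $\lfloor n/(10\ell)\rfloor$ disjoint blocks of $2\ell$ consecutive times, where $\ell\ge\sqrt n$. Take the normalized Haar function of the subinterval of $[0,1]$ corresponding to a block. Its inner product with $U$ is a sum of the steps in that block alone, with triangular weights, and has standard deviation of order $\ell/n$. By the central limit theorem as in (H1), it exceeds $c\ell/n$ in modulus with probability at least $1/2$. The blocks are independent, and the same argument applies to $V$. Therefore
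\[
\PP\big(\min(\|U\|,\|V\|)\le\eta\big)\le Ce^{-c/\eta}\qquad(\eta\ge n^{-1/2}),
\]
whatever the frozen values. This gives the bound on $E|F-\Phi|$. It also gives regularity, since a derivative of $F$ of order $l$ is at most $C\min(\|U\|,\|V\|)^{-l}$ and vanishes when this minimum is below $n^{-1/2}$.

Suppose that $a_n\to a\in[-\infty,\infty]$ and $j_n/n\to t\in(0,1)$. Under $Q$, freeze the first coordinate of $\xi_{j_n}$ at $a_n$. Realizing the Gaussian steps as increments of $\sigma W_1$ and $\sigma W_2$, we see that $(\hat U,\hat V)$ converges in law to the normalization of $(U_\infty+aJ_t,V_\infty)$. When $a=\pm\infty$, the first entry is to be read as $\pm J_t$. The second coordinate is treated in the same way. By dominated convergence in $t$, $\bar F(a_n)-\Theta(a_n)\to0$. As $[-\infty,\infty]$ is compact, $\bar F\to\Theta$ uniformly on $\R$. The first twelve derivatives of $\bar F$ are uniformly bounded, so interpolation gives $\|\bar F-\Theta\|_6\to0$.
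\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $X$ have mean $0$ and variance $1$, and define $\rho_n$ by \eqref{eq:rho}. There are positive constants $c$, $C$ and $n_0$, depending only on the law of $X$, such that
\[
c\rho_n\le d_W(\theta_n,\theta)\le2d_K(\theta_n,\theta)\le C\rho_n\qquad(n\ge n_0).
\]
If the law of $X$ has a nonzero absolutely continuous component, then also $c\rho_n\le d_{TV}(\theta_n,\theta)\le C\rho_n$ for $n\ge n_0$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:upper} and $d_K\le d_{TV}$, it suffices to find a Lipschitz function $f$ with $|Ef(\theta_n)-Ef(\theta)|\ge c\rho_n$.

\emph{Case 1: $EX^4<\infty$ and $EX^3\ne0$.} Here $\rho_n\asymp1/n$. Use the functional (ii), which is odd. Lemmas \ref{lem:lind} and \ref{lem:reg} and Taylor's formula give
\[
E_P\langle\hat U,\tilde e_1\rangle=nE\bar F(\zeta)+O(n^{-1})=\frac{\Theta'''(0)EX^3+o(1)}{6\sqrt n}.
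\]
Insert $1/x=\sqrt{2/\pi}\int_0^\infty e^{-z^2x^2/2}dz$ into the definition of $\Theta$, and complete the square as in \eqref{eq:jump}. This gives
\[
\Theta(a)=\sqrt{\frac2\pi}\int_0^1\!\!\int_0^\infty g(z^2)\frac{\pi e_1(t)}{\pi^2+z^2}\,ae^{-a^2r(z^2,t)/2}\,dz\,dt,
\]
so $\Theta'''(0)<0$. Since $\hat U$ and $\hat V$ are independent and identically distributed,
\[
E\theta_n=\|E_P\hat U\|^2\ge\big(E_P\langle\hat U,\tilde e_1\rangle\big)^2\ge c/n .
\]
As $E\theta=0$, the function $f(x)=x$ suffices.

In the remaining cases, take $f$ from Proposition \ref{prop:test}, and write $\beta_l=\beta_l(f)$. Apply Lemma \ref{lem:lind} to the functional (i), using part (a) for the even function $\bar F-2\Psi_f$. Together with Lemma \ref{lem:reg} and Corollary \ref{cor:gauss}, this gives
\begin{equation}\label{eq:lead}
Ef(\theta_n)-Ef(\theta)=2n\Delta\Psi_f+n^{-2}\nu(f)+o(\rho_n).
\end{equation}

\emph{Case 2: $EX^4=\infty$.} Here $n\int\Psi_f\,dQ=O(1/n)=o(\rho_n)$, while $nE\Psi_f(\zeta)\le-c\rho_n$ by \eqref{eq:T1}. So \eqref{eq:lead} is at most $-c\rho_n$.

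\emph{Case 3: $EX^4<\infty$, $EX^3=0$ and $EX^4\neq3$.} By dominated convergence, \eqref{eq:lead} equals $2\beta_4(EX^4-3)/n+o(1/n)$. We have $\beta_4<0$ by \eqref{eq:T1}, and $\rho_n\asymp1/n$.

\emph{Case 4: $X$ is matched.} Put $\tilde\Psi(a):=\Psi_f(a)-\beta_4a^4$. By \eqref{eq:matched}, the fourth moments of $P$ and $Q$ differ by $O(\rho_n/n^2)$. Also $n\int\tilde\Psi\,dQ=15\beta_6n^{-2}+o(n^{-2})$. Hence \eqref{eq:lead} equals
\[
2nE\tilde\Psi(\zeta)+n^{-2}\{\nu(f)-30\beta_6\}+o(\rho_n).
\]
By \eqref{eq:T2} and \eqref{eq:T3}, this is at least $c\rho_n$.
\end{proof}

Monotone convergence in \eqref{eq:rho} now gives the characterizations announced in the abstract.

\begin{corollary}
Let $d$ be $d_W$ or $d_K$. Then $d(\theta_n,\theta)=O(n^{-1})$ if and only if $EX^4<\infty$. Further, $d(\theta_n,\theta)=O(n^{-2})$ if and only if $EX^6<\infty$, $EX^3=0$ and $EX^4=3$. For every $X$, $\liminf n^2d(\theta_n,\theta)>0$.
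\end{corollary}

\section{Future work.}\label{sec:future}

The constants in Theorem \ref{thm:main} are not explicit, and numerical values would be needed to calibrate tests at a given sample size. We have also assumed that the two walks share one step distribution. With different distributions their contributions may cancel, so the classification should be more intricate. Finally, one may ask for exact rates for the rank correlations of random walks studied in \cite{XZ}, or for processes with dependent increments, as proposed in \cite{EHV}. Lemma \ref{lem:decay} uses both the quadratic form of $G$ and the independence of the steps, and would have to be replaced in either setting.

\section{Appendix.}

\subsection{Proof of Lemma \ref{lem:edge}.}

For $u,v>0$, put $z:=\sqrt{u^2+v^2}$ and
\[
S(x):=\begin{pmatrix}u^2&uv+x\\uv+x&v^2\end{pmatrix},\qquad R_0:=R(S(0),t)=\frac{u^2}{z^2}\,r(z^2,t).
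\]
We abbreviate $m(t)$ to $m$, let $s_\pm$ be the eigenvalues of $S(x)$, and write $[x^k]$ for a Taylor coefficient at $0$. Define
\[
A_k:=[x^k]\,\phi(S(x))e^{-yR(S(x),t)/k},\qquad B_k:=[x^k]\,\phi(S(x))\{\psi(s_+)+\psi(s_-)\}.
\]
Since $k$ is even, rescaling $u$ and $v$ shows that, for positive definite $M$,
\[
f_k(\vartheta(M))=\iint(uv)^{k-1}\,[x^k]e^{-\tr(S(x)M)/2}\,du\,dv .
\]
By \eqref{eq:jump}, \eqref{eq:qhat} and Fubini's theorem, with $y=ka^2/2$,
\begin{equation}\label{eq:rep}
Ef_k(\vartheta(G_{a,t}))=\iint(uv)^{k-1}A_k\,du\,dv,\qquad\nu(f_k)=\iint(uv)^{k-1}B_k\,du\,dv .
\end{equation}
The first integral also provides the extension to complex $y$. We evaluate the coefficients by Darboux's method on the square $\mathcal R:=[\delta k,k/\delta]^2$, and then show that the rest of the quadrant is negligible. The constant $\delta\le1/4$ is fixed in Step 4. Until then, implied constants may depend on it.

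\medskip\noindent\emph{Step 1: the nearest singularity.}
Let $(u,v)\in\mathcal R$, and put $\varsigma:=2uv/z^2\in[c,1]$. For bounded complex $x$,
\[
s_\pm=\tfrac12\Big(z^2\pm\sqrt{z^4+8uvx+4x^2}\Big),\qquad s_-=-\varsigma x+O(k^{-2}),\qquad s_+=z^2+O(1).
\]
We have $s_-=-\pi^2$ at the point
\[
x_1:=\sqrt{(u^2+\pi^2)(v^2+\pi^2)}-uv=\pi^2/\varsigma+O(k^{-2}).
\]
Write $x=x_1w$. By the maximum principle, $1+s_-/\pi^2=(1-w)(1+O(k^{-2}))$ on $|w|\le2$. Also $g(s_+)=g(z^2)(1+O(1/k))$. Hence
\begin{equation}\label{eq:A1}
\phi(S(x))=g(z^2)(1-w)^{-1/2}H_0(w),
\end{equation}
where $H_0$ is analytic on $|w|\le2$ and converges uniformly to $\prod_{j\ge2}(1-w/j^2)^{-1/2}$. In particular, $H_0(1)\to\sqrt2$.

Next, the spectral decomposition of $S(x)$ gives
\[
R(S(x),t)=\kappa\,r(s_+,t)+(1-\kappa)\,r(s_-,t),\qquad\kappa:=\frac{u^2-s_-}{s_+-s_-}=\frac{u^2}{z^2}+O(k^{-2}).
\]
Since $|\partial_sr(s,t)|\le m$ for $\operatorname{Re}s\ge0$, the first term is $R_0+O(m)$. Since $e_1(t)^2\le\pi^2m$, we also have $r(s_-,t)=-e_1(t)^2(1+s_-/\pi^2)^{-1}+O(m)$. Therefore
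\begin{equation}\label{eq:A2}
R(S(x),t)=R_0-\frac{\gamma e_1(t)^2}{1-w}+H_1(w).
\end{equation}
Here $\gamma=v^2/z^2+O(k^{-2})$ does not depend on $w$, and $H_1$ is analytic with $|H_1|\le Cm$ on $|w|\le2$. By \eqref{eq:r}, $ckm\le R_0\le Ck$.

\medskip\noindent\emph{Step 2: the coefficients on $\mathcal R$.}
With $(\cdot)_l$ denoting the rising factorial, let
\[
b_{k,l}:=[w^k](1-w)^{-l-1/2}=b_{k,0}\frac{(k+\frac12)_l}{(\frac12)_l},\qquad b_{k,0}\asymp(k+1)^{-1/2}.
\]
For $0\le j\le k$, the ratio $b_{k-j,l}/b_{k,l}$ is at most $C\sqrt{1+j}$, and it tends to $1$ for fixed $j$ and $l$. If $H$ is analytic on $|w|\le2$, its $j$-th coefficient is at most $2^{-j}\|H\|_\infty$. It follows that $[w^k](1-w)^{-l-1/2}H(w)$ is bounded by $C\|H\|_\infty b_{k,l}$ for all $l$, and equals $b_{k,l}\{H(1)+o(\|H\|_\infty)\}$ for fixed $l$.

Put $\beta:=y\gamma e_1(t)^2/k$ and $H:=H_0e^{-yH_1/k}$. By \eqref{eq:A1} and \eqref{eq:A2},
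\[
A_k=g(z^2)x_1^{-k}e^{-yR_0/k}\sum_{l\ge0}\frac{\beta^l}{l!}\,[w^k](1-w)^{-l-1/2}H(w).
\]
Kummer's transformation ${}_1F_1(k+\frac12;\frac12;x)=e^x\,{}_1F_1(-k;\frac12;-x)$ gives
\[
\sum_{l\ge0}\frac{|\beta|^l(k+\frac12)_l}{l!\,(\frac12)_l}
=e^{|\beta|}\sum_{l\le k}\binom kl\frac{|\beta|^l}{(\frac12)_l}\le e^{|\beta|}\cosh\big(2\sqrt{k|\beta|}\big).
\]
With $\Omega:=\sqrt2\,b_{k,0}\,g(z^2)x_1^{-k}$, we deduce that for all complex $y$,
\[
|A_k|\le C\Omega\,|e^{-yR_0/k}|\exp\big(C|y|m/k+C\sqrt{|y|m}\big).
\]
In particular, for large $k$ and uniformly in $t$,
\begin{equation}\label{eq:A3}
|A_k|\le C_L\Omega\quad(|y|\le L),\qquad\qquad|A_k|\le C\Omega e^{-cym}\quad(y\ge0).
\end{equation}
For fixed $y$, we may pass to the limit term by term, because $(k+\frac12)_l/k^l\le(\frac32)_l$. Thus, uniformly on $\mathcal R$,
\begin{equation}\label{eq:A4}
A_k=\Omega\big\{e^{-yR_0/k}\cosh\big(2\sqrt{y\gamma}\,e_1(t)\big)+o(1)\big\}.
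\end{equation}
Similarly, $\psi(s_+)=z^3/48+O(k^2)$, while $(1-w)\psi(s_-)$ is analytic and bounded on $|w|\le2$. As $b_{k,1}=(2k+1)b_{k,0}$, we obtain
\begin{equation}\label{eq:A5}
B_k=\Omega\{z^3/48+o(k^3)\}.
\end{equation}

\medskip\noindent\emph{Step 3: integration over $\mathcal R$.}
Let $N_k:=\iint_{\mathcal R}(uv)^{k-1}\Omega\,du\,dv$. Restricting to $[k,2k]^2$ shows that $N_k\ge(c_*k^2)^k$ for large $k$, with $c_*>0$ independent of $\delta$.

Use polar coordinates $(z,\alpha)$, so that $\varsigma=\sin2\alpha$. Uniformly on $\mathcal R$, we have $x_1^{-k}\sim(\varsigma/\pi^2)^k$ and $g(z^2)\sim\sqrt{2z}\,e^{-z/2}$. Up to a factor $1+o(1)$, the probability measure $N_k^{-1}(uv)^{k-1}\Omega\,du\,dv$ on $\mathcal R$ is therefore proportional to
\[
(\sin2\alpha)^{2k-1}z^{2k-1/2}e^{-z/2}\,dz\,d\alpha .
\]
Under it, $\alpha\to\pi/4$ and $z/k\to4$ in probability. Hence $\gamma\to1/2$, and $R_0/k\to1$ for fixed $t\in(0,1)$ by \eqref{eq:r}. Now \eqref{eq:A4} and \eqref{eq:A5} give
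\begin{equation}\label{eq:A6}
\begin{aligned}
\frac1{N_k}\iint_{\mathcal R}(uv)^{k-1}A_k\,du\,dv&\to e^{-y}\cosh(2\sqrt y\sin\pi t),\\
\frac1{k^3N_k}\iint_{\mathcal R}(uv)^{k-1}B_k\,du\,dv&\to\frac{4^3}{48}=\frac43 .
\end{aligned}
\end{equation}

\medskip\noindent\emph{Step 4: the complement of $\mathcal R$, for bounded $y$.}
Let $u,v>0$ be arbitrary, and let $x$ be complex with $|x|\le1$. Every Gram matrix satisfies $2|G_{12}|\le\tr G$, so
\begin{equation}\label{eq:A7}
|\phi(S(x))|\le\phi(S(0)-I)=g(z^2-1)g(-1)\le Ce^{-z/3}.
\end{equation}
The resolvent identity gives $|R(S(x),t)-R_0|\le\sum_j2/(\mu_j-1)$, so $|R(S(x),t)|\le C(1+z)$. The eigenvalues of $S(x)$ lie within distance $1$ of $\{0,z^2\}$, so $|\psi(s_\pm)|\le C(1+z)^3$. By Cauchy's inequality, $|A_k|+|B_k|\le Ce^{-z/4}$ for $y$ in a fixed disc and $k$ large.

We have $z\ge(u+v)/2$. The integrals of $u^{k-1}e^{-u/8}$ over $(0,\infty)$, $(0,\delta k)$ and $(k/\delta,\infty)$ are at most $(8k)^k$, $(\delta k)^k$ and $(16ke^{-1/(16\delta)})^k$, respectively. We may thus fix $\delta$ so small that
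\begin{equation}\label{eq:A8}
\iint_{\mathcal R^c}(uv)^{k-1}e^{-z/4}\,du\,dv=o(N_k).
\end{equation}
So \eqref{eq:A6} also holds for the integrals over the whole quadrant. Taking $y=0$ gives $Ef_k(\theta)\sim N_k$, and (c) follows. By \eqref{eq:rep} and \eqref{eq:A3}, the $\Lambda_k$ are analytic and uniformly bounded on each disc for large $k$. They converge pointwise to
\[
e^{-y}\int_0^1\cosh(2\sqrt y\sin\pi t)\,dt=\Lambda(y).
\]
Vitali's theorem gives (a).

\medskip\noindent\emph{Step 5: the complement of $\mathcal R$, for all $y>0$.}
Let $x\in[-1,1]$ and $\mathbf e:=(1,0)^\top$. We have
\[
\big[S(x)(S(x)+\mu_j)^{-1}\big]_{11}=\min_{p\in\R^2}\Big\{|p-\mathbf e|^2+\frac{p^\top S(0)p+2xp_1p_2}{\mu_j}\Big\}.
\]
Since $|2xp_1p_2|\le2|p-\mathbf e|^2+x^2$ and $\mu_j\ge4$, this minimum is at least half of its value at $x=0$, less $x^2/\mu_j$. Sum over $j$ with weights $e_j(t)^2$, and put $\tau:=u/(2\sqrt{1+z})$. By \eqref{eq:r},
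\[
R(S(x),t)\ge\tfrac12R_0-x^2m\ge m(2\tau^2-x^2).
\]

Let $y=ka^2/2$ and $b:=a^2m$, and choose $x:=\min\{1,(\tau^2+1/b)^{1/2}\}$. Then
\[
a^2R(S(\pm x),t)\ge b\tau^2-1,\qquad x^{-k}\le1+\tau^{-(k-1)}\sqrt b .
\]
Now $A_k$ is the expectation of $G_{12}^ke^{-\tr(S(0)G)/2}/k!$ at $G=G_{a,t}$, and $G_{12}^k/k!\le x^{-k}\cosh(xG_{12})$. So \eqref{eq:jump} and \eqref{eq:A7} give
\[
0\le A_k\le Ce^{-z/3}\big(1+\tau^{-(k-1)}\sqrt b\,e^{-b\tau^2/2}\big).
\]
The first term is covered by \eqref{eq:A8}. For the second, note that
\[
uv/\tau\le2(1+z)^{3/2},\qquad\int_0^{\pi/2}\sqrt b\,e^{-b\tau^2/2}\,z\,d\alpha\le C\sqrt{1+z}.
\]
Its contribution to \eqref{eq:rep} is therefore at most
\[
C2^k\int_0^\infty(1+z)^{3k/2}e^{-z/3}\,dz\le(Ck)^{3k/2}=o(N_k),
\]
uniformly in $a$ and $t$. Combining this with \eqref{eq:A3}, we obtain
\[
0\le\Lambda_k(y)\le C\int_0^1e^{-cyt(1-t)}\,dt+o(1),
\]
uniformly in $y>0$. The integral tends to $0$ as $y\to\infty$, which proves (b).\qed

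\end{document}
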